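# Sharp Mass-Matching in Warped Geometries

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Cured Higgsless models the tuning that cancels the $S$ parameter brings the first fermionic and gauge Kaluza-Klein (KK) resonances close in mass. This was observed in AdS space. We show that it holds at every KK level and for every decreasing warp factor obeying the null energy condition, provided the bulk fermion mass is a fixed multiple $c$ of the local warping rate. The masses of corresponding modes always satisfy $|\ln(m_n/M_n)|\le|\ln 2c|$. If the tree-level $S$ vanishes, their fractional splitting is at most $s_*/N+O(N^{-2})$, where $N$ is the logarithm of the hierarchy and $s_*=1.5936\ldots$. The constant $s_*$ is optimal. The result is exact in the electroweak breaking, and covers an infrared-brane Higgs as well as the Higgsless limit. The converse fails: exactly degenerate towers are compatible with a large $S$ of either sign.

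## 1. Introduction

The $S$ parameter [1] is a long-standing obstacle to strongly coupled electroweak symmetry breaking. Five-dimensional (5D) models [2] make it calculable. It is positive when the light fermions are elementary [3], and it can be cancelled by spreading them almost uniformly over the extra dimension [4,5].

Martin and Sanz [6] pointed out that this cancellation leaves a mark on the spectrum. In a slice of AdS, the bulk mass that gives $S\simeq0$ also makes the first KK fermion nearly degenerate with the first KK gauge boson. They called this *mass-matching* and proposed it as a collider signature. Their Higgsless benchmark, with resonances near 700 GeV, has not survived. The Higgs boson has been found, and vector-like quarks decaying entirely to $Wq$ are excluded below 1530 GeV [7]. The link between the two towers remains a live issue, however, and extra branes [8] and species-dependent lightcones [9] have been introduced to break it.

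What is known about this link concerns particular backgrounds. In AdS the towers coincide at $c=1/2$ [10]. In an asymptotically linear-dilaton background the continuum thresholds of gauge bosons, fermions and gravitons are in the ratio $1:2|c|:3$ [11]. For general metrics, electroweak observables have been computed as expansions in $m_Z^2/M_{KK}^2$ [12,13], and bounds on the radion-to-graviton mass ratio have recently been studied for families of warped models [14]. We know of no background-independent bound on the fermion–gauge splitting in terms of $c$ or of $S$.

The goal of this paper is to derive such a bound. Let $m_n$ and $M_n$ be the $n$-th KK masses of the light doublet fermions and of the gluon. Let $y_1$ be the proper length of the extra dimension, and measure the hierarchy by
$$N=\ln\frac{\sqrt2}{M_1y_1}. \tag{1.1}$$
For every model of Section 2 with $N\ge10$, we show that $S=0$ implies
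$$\boxed{\;1-\eta_N\le\frac{m_n}{M_n}\le\frac1{1-\eta_N}\quad\text{for all }n\ge1,\qquad \eta_N=\frac1N\Big(s_*+\frac{11}{N-8}\Big),\;} \tag{1.2}$$
where $s_*=1.5936\ldots$ is the positive root of $s=2(1-e^{-s})$. We also construct geometries with $S=0$ and $m_1/M_1=1-(s_*+o(1))/N$, so $s_*$ cannot be lowered.

As an example, $1/y_1=3\times10^{16}$ GeV and $M_1=3$ TeV give $N\simeq30$. Every KK fermion then lies between $0.93$ and $1.08$ times the mass of its gauge partner, however strongly the metric departs from AdS.

Section 2 defines the models and gives an exact formula for $S$. Section 3 bounds the splitting in terms of $c$, and Section 4 bounds $c$ in terms of $S$. Section 5 asks what an observed degeneracy would establish, and Section 6 concludes. The appendices contain three estimates and the extremal geometry.

## 2. Warped model basics

The metric is
$$ds^2=a^2(z)\,(\eta_{\mu\nu}dx^\mu dx^\nu-dz^2),\qquad \ell_0\le z\le\ell_1,\qquad a=e^{-A},\quad A(\ell_0)=0 .$$
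The proper distance $y\in[0,y_1]$ is defined by $dy=a\,dz$. Primes denote $d/dz$ and dots denote $d/dy$. We take $A$ continuously differentiable and piecewise smooth, with
$$\dot A\ge0,\qquad \ddot A\ge0 . \tag{2.1}$$
The first condition makes $\ell_0$ the ultraviolet (UV) end and $\ell_1$ the infrared (IR) end. The second is the null energy condition [15].

The bulk gauge group is $SU(3)\times SU(2)_L\times SU(2)_R\times U(1)_X$. Both $SU(2)$ couplings equal $g_5$, and the $U(1)_X$ coupling is $\tilde g_5$. The UV brane breaks $SU(2)_R\times U(1)_X$ to hypercharge. A bidoublet Higgs on the IR brane breaks $SU(2)_L\times SU(2)_R$ to the diagonal subgroup. Its vacuum value is arbitrary, and the infinite limit gives the Higgsless boundary conditions of [6].

The light doublets are $SU(2)_R$ singlets with a common bulk mass
$$M_\Psi=c\,\dot A . \tag{2.2}$$
This is the extension of the AdS mass parameter used in [13]. It arises when the fermion couples to the superpotential that generates the background. We work at tree level, omit brane kinetic terms, and neglect light-fermion Yukawa couplings.

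Before electroweak breaking, the gauge and fermion zero modes define two probability densities in $z$,
$$w=\frac a{y_1},\qquad \rho\propto a^{2c},$$
with cumulative distributions
$$x(z)=\int_{\ell_0}^zw=\frac y{y_1},\qquad P(z)=\int_{\ell_0}^z\rho .$$
We write $\langle\cdot\rangle_w$ and $\langle\cdot\rangle_\rho$ for the averages. After dividing each KK profile by the zero mode, both towers obey
$$-(pf')'=m^2pf,\qquad f'(\ell_0)=f'(\ell_1)=0 . \tag{2.3}$$
The nonzero eigenvalues are $M_n^2$ for $p=w$ (gluon and photon) and $m_n^2$ for $p=\rho$.

The following function appears throughout:
$$\tau(s)=\frac{s}{1-e^{-s}}=\frac s2+\frac s2\coth\frac s2 . \tag{2.4}$$
It is convex, with $\tau(0)=1$, slope between $0$ and $1$, and $\tau(s)\ge1+s/2$. Note that $\tau(s_*)=2$.

We define $S$ as in [5,6], by matching to the couplings of the light doublets. Let the canonically normalized $Z$ couple to $g_LT_3-g_BY$. One sets $\tan^2\theta_W=g_B/g_L$ and rescales the $Z$ profile until its coupling is $e/(\sin\theta_W\cos\theta_W)$. Its kinetic coefficient is then $e^2/(g_Lg_B)$, and
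$$S=\frac{16\pi\sin^2\theta_W\cos^2\theta_W}{e^2}\Big(1-\frac{e^2}{g_Lg_B}\Big)=16\pi\,\frac{g_Lg_B/e^2-1}{(g_L+g_B)^2}. \tag{2.5}$$

To evaluate this we use the usual vector and axial combinations [3]. Absorb the couplings into the neutral fields $L,R,B$, and put
$$g^2=\frac{g_5^2}{y_1},\qquad \xi=\frac{g_5^2}{g_5^2+2\tilde g_5^2},\qquad\text{so that}\qquad e^2=\tfrac12g^2(1-\xi).$$
Let $u$ and $\alpha$ solve $-(wf')'=m_Z^2wf$, with
$$u(\ell_0)=\alpha(\ell_0)=1,\qquad u'(\ell_1)=0,\qquad \alpha'(\ell_1)=-b\,\alpha(\ell_1).$$
Here $0<b\le\infty$ measures the Higgs vacuum value. Orthogonality to the photon and the UV condition $R=B$ fix the $Z$ profile up to normalization:
$$L=\xi u+\alpha\equiv\lambda,\qquad R=\xi u-\alpha,\qquad B=-(1-\xi)u . \tag{2.6}$$
The remaining UV condition, $\lambda'(\ell_0)=0$, determines $m_Z$.

The squared norm of (2.6) is $(2/g^2)\langle\xi u^2+\alpha^2\rangle_w$. Its couplings before normalization are $\langle\lambda\rangle_\rho$ and $(1-\xi)\langle u\rangle_\rho$. Substituting in (2.5) gives
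$$S=\frac{32\pi}{g^2}\,\frac{\mathcal F_\rho}{\langle u+\alpha\rangle_\rho^2},\qquad \mathcal F_\rho=\langle u\rangle_\rho\langle\lambda\rangle_\rho-\langle\xi u^2+\alpha^2\rangle_w . \tag{2.7}$$
No expansion in $m_Z$ has been made.

## 3. Mass-Matching at every level

In this section we show that, for all $n$,
$$\begin{aligned}2c&\le \frac{m_n}{M_n}\le\frac1{2c}&&\quad(0<c\le\tfrac12),\\[2pt] 1&\le \frac{m_n}{M_n}\le2c&&\quad(c\ge\tfrac12).\end{aligned} \tag{3.1}$$
No hierarchy is assumed here. A direct comparison of Rayleigh quotients would lose a factor $e^{|1-2c|A(\ell_1)}$, which grows with the total warping. We avoid this loss by comparing first-order operators.

The map $f\mapsto\psi=\sqrt p\,f'$ identifies the massive modes of (2.3) with the solutions of
$$-\psi''+U\psi=m^2\psi,\qquad U=\sqrt p\,(1/\sqrt p)'',\qquad\psi(\ell_0)=\psi(\ell_1)=0 . \tag{3.2}$$
As is familiar from supersymmetric quantum mechanics [16], $U=\sigma^2+\sigma'$ whenever $\sigma$ is the logarithmic derivative of a zero-energy solution. We choose the solution $p^{-1/2}\int_{\ell_0}^zp$, which vanishes on the UV brane. Then
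$$\sigma=-\frac{p'}{2p}+\frac{p}{\int_{\ell_0}^zp}=\frac1{z-\ell_0}+O(z-\ell_0). \tag{3.3}$$
This is positive whenever $p$ is nonincreasing. Call it $\sigma_G$ for $p=w$ and $\sigma_F$ for $p=\rho$.

Set $\Delta=\sigma_F-\sigma_G$ and $\sigma_t=\sigma_G+t\Delta$ for $0\le t\le1$. The potential
$$U_t=\sigma_t^2+\sigma_t'=(1-t)U_G+tU_F-t(1-t)\Delta^2$$
is bounded. Its Dirichlet eigenvalues are therefore simple and differentiable in $t$, and the $n$-th mass $m(t)$ runs from $M_n$ to $m_n$.

Let $\psi$ be the normalized eigenfunction. Integration by parts gives $m^2=\int(\sigma_t\psi-\psi')^2$. This is nonzero, since a nontrivial solution of $\psi'=\sigma_t\psi$ cannot vanish at $\ell_1$. Define $\chi$ by the first of the equations
$$m\chi=\sigma_t\psi-\psi',\qquad m\psi=\sigma_t\chi+\chi' . \tag{3.4}$$
The second is then the eigenvalue equation. We have $\int\chi^2=1$, and $\chi(\ell_0)=0$ by (3.3).

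Multiply the first equation by $\psi$ and the second by $\chi$, and integrate:
$$\int\sigma_t\psi^2=m\int\psi\chi\le m,\qquad \int\sigma_t\chi^2+\tfrac12\chi(\ell_1)^2=m\int\psi\chi\le m . \tag{3.5}$$
The Hellmann–Feynman formula gives $dm/dt=\int\Delta\,\psi\chi$. By Cauchy–Schwarz and (3.5),
$$\Big|\frac{d\ln m}{dt}\Big|\le\sup_z\frac{|\Delta|}{\sigma_t}. \tag{3.6}$$
The right-hand side does not depend on the level. Integrating over $t$, we obtain
$$\begin{aligned}|\Delta|\le\eta\,\sigma_G,\ \ \eta<1&\quad\Longrightarrow\quad|\ln(m_n/M_n)|\le-\ln(1-\eta),\\ 0\le\Delta\le\eta\,\sigma_G&\quad\Longrightarrow\quad|\ln(m_n/M_n)|\le\ln(1+\eta).\end{aligned} \tag{3.7}$$

It remains to bound $\Delta$, and here the null energy condition enters. With $\phi=(1-2c)A$ we have $\rho\,dz\propto e^\phi dy$, so
$$\frac{\sigma_G}a=\frac{\dot A}2+\frac1y,\qquad \frac\Delta a=-\frac{\dot\phi}2+J-\frac1y,\qquad J(y)=\frac{e^{\phi(y)}}{\int_0^ye^{\phi}\,d\bar y}. \tag{3.8}$$

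For $c\le1/2$, $\phi$ is increasing and convex. Hence, for $\bar y\le y$,
$$\phi(y)-\dot\phi(y)(y-\bar y)\le\phi(\bar y)\le\phi(y). \tag{3.9}$$
Exponentiating and integrating gives $1\le yJ\le\tau(y\dot\phi)\le1+y\dot\phi$. Therefore
$$|\Delta|\le\tfrac12a\dot\phi\le(1-2c)\,\sigma_G ,$$
and (3.7) proves the first line of (3.1).

For $c\ge1/2$ both inequalities in (3.9) reverse, so $1\ge yJ\ge\tau(y\dot\phi)\ge1+y\dot\phi/2$. Then $0\le\Delta\le(2c-1)\sigma_G$, which gives $m_n\le2cM_n$. Finally, $A''+A'^2=a^2\ddot A$ implies
$$U_F-U_G=(c-\tfrac12)^2A'^2+(c-\tfrac12)\,a^2\ddot A . \tag{3.10}$$
This is nonnegative for $c\ge1/2$, so $m_n\ge M_n$. This completes the derivation of (3.1).

We add three remarks.

1. **The value $2c$ is optimal in both lines.** For $A=k(z-\ell_0)$, which obeys (2.1), one has $m_n^2=c^2k^2+n^2\pi^2/(\ell_1-\ell_0)^2$. Thus $m_n/M_n\to2c$ on a long interval. The threshold ratio found in [11] is therefore extremal among all backgrounds (2.1).

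2. **Gravitons are included.** They obey (2.3) with $p\propto a^3$, that is $c=3/2$. Hence $M_n\le m_n^{\rm grav}\le3M_n$.

3. **The mass profile may be perturbed.** Suppose only that $|2M_\Psi-\dot A|\le\eta\dot A$ with $\eta<1/3$. Equation (3.8) holds with $\dot\phi=\dot A-2M_\Psi$, and $|\phi(y)-\phi(\bar y)|\le\eta\dot A(y)(y-\bar y)$. So $yJ$ lies between $\tau(\pm\eta y\dot A)$, which gives $|\Delta|\le3\eta\sigma_G$. Thus $|\ln(m_n/M_n)|\le-\ln(1-3\eta)$.

## 4. Electroweak Constraints

We now bound $c$ in terms of $S$, assuming $N\ge10$. Define
$$\Sigma=\int_{\ell_0}^{\ell_1}\frac{1-x}{w}\,dz,\qquad d\mu=\frac{1-x}{\Sigma\,w}\,dz,\qquad\epsilon=\langle1-x\rangle_\mu,\qquad\delta=m_Z^2\Sigma . \tag{4.1}$$
Here $\mu$ is a probability measure. The fermion profile enters through
$$D=\frac{x-P}{1-x},$$
because for any function $F$
$$\langle F\rangle_\rho-\langle F\rangle_w=\int(x-P)F'\,dz=\Sigma\,\langle D\,wF'\rangle_\mu . \tag{4.2}$$
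The quantity $1+D(z)$ is the $w$-average of $\rho/w\propto e^\phi$ over $[z,\ell_1]$. So $D$ has the sign of $1-2c$, and $|D|$ increases with $z$.

Appendix A establishes that
$$\epsilon\le\frac{1.2}N,\qquad\delta\le\frac{\epsilon}{(1-\epsilon)^2}<\frac12, \tag{4.3}$$
and that, for $c<1/2$,
$$\langle D\rangle_\mu\ge\frac{(1-3.2/N)\,\Theta}{1+1.2\,\Theta/N},\qquad \Theta=\tau\big((1-2c)N\big)-1 . \tag{4.4}$$

We first need the shape of the $Z$ profile. The function $u$ obeys
$$u(z)=1+m_Z^2\int_{\ell_0}^z\frac{d\bar z}{w(\bar z)}\int_{\bar z}^{\ell_1}wu .$$
The integral operator preserves positivity and has supremum norm $\delta<1$. By iteration, $u$ is increasing and
$$1\le u\le\frac1{1-\delta},\qquad 0\le wu'\le2m_Z^2(1-x). \tag{4.5}$$

The Wronskian $K=w(u'\alpha-\alpha'u)=w(u'\lambda-\lambda'u)$ is constant. Evaluating it on the two branes gives
$$K=(1+\xi)\,m_Z^2\langle u\rangle_w=m_Z^2\,\langle\lambda\rangle_w\,u(\ell_1). \tag{4.6}$$
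Since $K>0$, the ratio $\alpha/u$ decreases from $1$. Also $\alpha'(\ell_1)<0$, so the IR boundary condition gives $\alpha(\ell_1)\ge0$. Hence $0\le\alpha\le u$ and $\lambda>0$. It follows that $\lambda$ decreases, and
$$m_Z^2\,x\,\langle\lambda\rangle_w\le-w\lambda'=m_Z^2\int_{\ell_0}^zw\lambda\le m_Z^2\langle\lambda\rangle_w . \tag{4.7}$$

Next consider the numerator $\mathcal F_w$ of (2.7) for a flat fermion, $\rho=w$. It can be written
$$\mathcal F_w=\big[\langle u\rangle_w\langle\lambda\rangle_w-\langle u\lambda\rangle_w\big]+\langle\alpha(u-\alpha)\rangle_w .$$
The bracket is nonnegative by Chebyshev's inequality, since $u$ increases and $\lambda$ decreases. For an upper bound, dropping two variances in (2.7) gives $\mathcal F_w\le\langle\alpha\rangle_w\langle u-\alpha\rangle_w$. By (4.5) and (4.6),
$$\langle u-\alpha\rangle_w=(1+\xi)\langle u\rangle_w-\langle\lambda\rangle_w\le(1+\xi)\,\delta\,\langle u\rangle_w .$$
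Using also $(1+\xi)\alpha\le\lambda$, we find
$$0<\langle\alpha(u-\alpha)\rangle_w\le\mathcal F_w\le\delta\,\langle u\rangle_w\langle\lambda\rangle_w . \tag{4.8}$$

For general $c$, Eq. (4.2) gives
$$\mathcal F_\rho=\mathcal F_w-\Sigma\langle DG\rangle_\mu,\qquad G=-\langle u\rangle_\rho\,w\lambda'-\langle\lambda\rangle_w\,wu' . \tag{4.9}$$
From (4.5), (4.7) and $\langle u\rangle_\rho\ge1$,
$$3x-2\le\frac{G}{m_Z^2\langle u\rangle_\rho\langle\lambda\rangle_w}\le1 . \tag{4.10}$$
Both $|D|$ and $3x-2$ increase, so Chebyshev's inequality yields
$$\Sigma\langle|D|G\rangle_\mu\ge\delta\,\langle u\rangle_\rho\langle\lambda\rangle_w\,(1-3\epsilon)\langle|D|\rangle_\mu . \tag{4.11}$$

If $c\ge1/2$, then $D\le0$ and $\mathcal F_\rho\ge\mathcal F_w>0$. A flat or UV-localized fermion never cancels $S$.

If $c<1/2$, then $D\ge0$ and $\langle u\rangle_\rho\ge\langle u\rangle_w$. Equations (4.8), (4.9) and (4.11) give
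$$\mathcal F_\rho\le\delta\,\langle u\rangle_\rho\langle\lambda\rangle_w\,\big[1-(1-3\epsilon)\langle D\rangle_\mu\big]. \tag{4.12}$$
When the bracket is negative, we insert this in (2.7) and use $\alpha\le u$ and $\langle\lambda\rangle_w/\langle u\rangle_\rho\ge(1+\xi)(1-\delta)^2$. The result is
$$S\le S_0\big[1-(1-3\epsilon)\langle D\rangle_\mu\big],\qquad S_0=\frac{8\pi}{g^2}(1+\xi)\,\delta\,(1-\delta)^2 .$$

Thus $S\ge-qS_0$, with $q\ge0$, requires $(1-3\epsilon)\langle D\rangle_\mu\le1+q$. By (4.3) and (4.4), this implies $(1-6.8/N)\Theta\le(1+q)(1+1.2\,\Theta/N)$. For $N>8+1.2q$ we conclude that
$$\tau\big((1-2c)N\big)\le1+\frac{(1+q)N}{N-8-1.2q}. \tag{4.13}$$

At $q=0$ the right-hand side is $2+8/(N-8)$. The function $\tau$ is convex, and its slope at $s_*$ is $2-2/s_*>8/11$. Therefore
$$S=0\quad\Longrightarrow\quad0<1-2c\le\eta_N . \tag{4.14}$$
Since $\eta_N<1$ for $N\ge10$, Eqs. (3.1) and (4.14) prove (1.2).

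The same argument shows that $S<0$ for $1-2c>\eta_N$. By continuity, every geometry with $N\ge10$ has a value of $c$ at which $S$ vanishes. Appendix B shows that $s_*$ is optimal.

Equation (4.13) also shows how accurately $S$ must be known. To leading order $(1+\xi)m_Z^2\simeq g^2v^2/2$, so $S_0\simeq4\pi v^2\Sigma$, and Appendix A shows $\Sigma\ge1/M_1^2$. The scale $4\pi v^2/M_1^2$ is about $1.5$ at $M_1=700$ GeV and $0.03$ at $5$ TeV. For heavy resonances the data do not demand the cancellation, and the useful statement is (3.1). For example, the flavor fit of [13] in a deformed metric has median values $0.57\le c\le0.74$ for the first two quark generations. Before Yukawa mixing, all their KK partners then lie between $M_n$ and $1.48M_n$.

## 5. Testing the mechanism

Degenerate towers follow from $S=0$, but they do not imply it. The potential in (3.2) is unchanged when $w^{-1/2}$ is replaced by any other positive zero-energy solution. This is the standard isospectral deformation [16]. In any geometry it gives the normalized densities
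$$\rho_r=\frac{r\,w}{[\,x+r(1-x)\,]^2},\qquad0<r<\infty, \tag{5.1}$$
realized by the bulk mass $aM_\Psi=-\rho_r'/2\rho_r$. All of them have $m_n=M_n$ exactly, for every $n$. Yet the fermion moves from the UV brane to the IR brane as $r$ increases. So $S$ takes every value between its positive UV-brane limit and its negative IR-brane limit.

Some restriction such as (2.2) is also necessary for (1.2). If $aM_\Psi=\omega^2(z-z_*)$, then $U_F\ge\omega^2$ and $m_1\ge\omega$. Varying $z_*$ over the real line moves the fermion between the branes, so $S$ crosses zero however large $\omega$ is.

AdS space is more tightly constrained than (1.2) suggests. Put $\mathcal L=\ln(\ell_1/\ell_0)$, $s=(1-2c)\mathcal L$ and $\nu=\frac12-c$. Equation (3.8) becomes
$$\frac\Delta{\sigma_G}=\frac{\nu A\coth(\nu A)-1}{1+A/2}.$$
This increases with $A$, because the numerator is nonnegative, convex and zero at $A=0$. Equations (3.7) and (3.10) then give, for every $n$,
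$$1\le\frac{m_n}{M_n}\le1+\frac{s\coth(s/2)-2}{\mathcal L+2}. \tag{5.2}$$
The benchmark of [6] has $c=0.446$ and $\mathcal L\simeq12.8$, so the whole doublet tower lies at most $2.1\%$ above the gluon tower. The first-generation and gluon masses tabulated there, $722$ and $717.5$ GeV, agree with this. However, (3.10) also shows that $c$ and $1-c$ give identical spectra in AdS.

A coupling resolves this ambiguity. Let $f_n$ be the gluon profiles, with $\langle f_n^2\rangle_w=1$. In units of the QCD coupling, a light doublet couples to them with strength $\kappa_n=\langle f_n\rangle_\rho$. An elementary quark couples with strength $\kappa_n^{\rm UV}=f_n(\ell_0)$. Since $\langle f_n\rangle_w=0$, Eq. (4.2) gives
$$\kappa_n=\int D\,(1-x)f_n'\,dz,\qquad\kappa_n^{\rm UV}=-\int(1-x)f_n'\,dz . \tag{5.3}$$
The profile $f_1$ is monotone, and $S=0$ forces $D>0$ in the bulk. So in every model covered by (1.2), $\kappa_1$ is nonzero and opposite in sign to $\kappa_1^{\rm UV}$. The single-production channel of [6] depends on this vertex, and tuning $S$ to zero cannot remove it.

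In Higgsless AdS the relation is explicit as $\mathcal L\to\infty$ at fixed $s$. The integrals are dominated by $z\sim\ell_1$, where $u\to1$, $\alpha\to1-z^2/\ell_1^2$ and $D\to\tau(s)-1$. Then $\mathcal F_w\simeq1/(4\mathcal L)$ and $\Sigma G\simeq1/(2\mathcal L)$, so
$$S\simeq\frac{2\pi}{g^2\mathcal L}\,[3-2\tau(s)]\simeq\frac{2\pi}{g^2\mathcal L}\Big(1+\frac{2\kappa_1}{\kappa_1^{\rm UV}}\Big). \tag{5.4}$$
As checks, $s\to-\infty$ gives the known value $6\pi/(g^2\mathcal L)$, and linearizing in $s$ gives Eq. (3.17) of [5]. The zero lies at $s\simeq0.874$. There $\kappa_1\simeq-\kappa_1^{\rm UV}/2$, and (5.2) limits the splitting to about $0.13/\mathcal L$.

In summary, a test of the mechanism has two parts:

1. A splitting outside (1.2), at any KK level, excludes $S=0$ for all the models of Section 2.
2. An observed degeneracy must be supplemented by a coupling, such as $\kappa_1$, before it determines $S$.

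## 6. Conclusions

Mass-matching is not special to AdS space, to the first resonance, or to the absence of a Higgs. For a bulk mass $c\dot A$ with $c>0$, the null energy condition confines every fermion-to-gauge mass ratio to the range (3.1). Cancelling $S$ then limits the splitting of the entire tower to $s_*/N$ at large $N$, and this constant is the best possible.

Within this class, deforming the metric cannot widely separate the partners of nearly flat fermions from the gauge resonances. That requires changing one of our assumptions, for instance through brane kinetic terms, a different bulk-mass profile, extra branes [8] or unequal 5D lightcones [9]. Our results hold at tree level and before Yukawa mixing, so they do not describe the top partners. We have constrained only $S$, and a realistic model must also pass the other precision, flavor and collider tests.

## A. Appendix: Geometric estimates

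In the proper coordinate, $\Sigma\,d\mu=(y_1-y)e^{2A}dy$.

### The bound on $\epsilon$

Cauchy–Schwarz gives $[f_1(z)-f_1(\ell_0)]^2\le M_1^2\int_{\ell_0}^zd\bar z/w$. Averaging with $w$ yields $1\le M_1^2\Sigma$. Hence
$$\langle e^{-2A}\rangle_\mu=\frac{y_1^2}{2\Sigma}\le e^{-2N}.$$
Write $t_+=\max(t,0)$. Since $t_+\le e^{2t}/(2\mathrm e)$, where $\mathrm e=2.718\ldots$, we get
$$\langle(N-A)_+\rangle_\mu\le\frac1{2\mathrm e}<0.2 . \tag{A.1}$$

Convexity gives $A\le y\dot A$, so $(1-x)A\le(y_1-y)\dot A$. Integration by parts gives
$$\int_0^{y_1}(y_1-y)^2\dot A\,e^{2A}dy=\Sigma-\tfrac12y_1^2 .$$
Thus $\langle(1-x)A\rangle_\mu\le1$. Averaging $(1-x)N\le(1-x)A+(N-A)_+$ now gives $\epsilon N\le1.2$.

### The bound on $\delta$

Let
$$I=\int_{\ell_0}^{\ell_1}\frac{dz}w,\qquad\beta_0(z)=\frac1I\int_{\ell_0}^z\frac{d\bar z}w .$$
Then $\langle\beta_0\rangle_w=\Sigma/I$. Cauchy–Schwarz gives $\Sigma^2\le I\int(1-x)^2dz/w=I\Sigma\epsilon$, so $\Sigma/I\le\epsilon$.

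Use (2.6) as a trial profile, with $u=1$ and $\alpha=1-\beta_0$. It is orthogonal to the photon, has $R=B$ on the UV brane, and has $L=R$ on the IR brane. For every $b$ the variational principle therefore gives
$$m_Z^2\le\frac{1/I}{\xi+\langle(1-\beta_0)^2\rangle_w}\le\frac1{I(1-\epsilon)^2}.$$
Multiplying by $\Sigma$ completes (4.3).

### The bound on $\langle D\rangle_\mu$

Let $c<1/2$. Convexity and $\phi(0)=0$ give $\phi(\bar y)\le\phi(y)\bar y/y$ for $\bar y\le y$. Together with monotonicity, this gives
$$\int_0^ye^\phi\,d\bar y\le y\,\frac{e^{\phi(y)}-1}{\phi(y)},\qquad\int_y^{y_1}e^\phi\,d\bar y\ge(y_1-y)\,e^{\phi(y)} .$$
Their ratio shows that $(1-P)/P\ge\tau(\phi)(1-x)/x$, or equivalently
$$D\ge\frac{x\,[\tau(\phi)-1]}{1+(1-x)[\tau(\phi)-1]}. \tag{A.2}$$
The right-hand side increases with $\tau(\phi)$.

Define $\theta(z)\in[0,1]$ by
$$\theta\,\Theta=\tau\big((1-2c)\min(A,N)\big)-1 .$$
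The slope of $\tau$ is below one and $\Theta\ge(1-2c)N/2$, so $1-\theta\le2(N-A)_+/N$. By (A.1),
$$\langle x\theta\rangle_\mu\ge1-\epsilon-\langle1-\theta\rangle_\mu\ge1-1.6/N .$$
Equation (A.2) implies $D\ge\Theta\,(x\theta)^2/[1+(1-x)\Theta]$. Cauchy–Schwarz then gives
$$\langle D\rangle_\mu\ge\frac{\Theta\,\langle x\theta\rangle_\mu^2}{1+\epsilon\Theta},$$
which implies (4.4).

## B. Appendix: The extremal geometry

Join $\mathcal L$ e-folds of AdS to $\Lambda=\mathcal L^{2/3}$ e-folds of a linear-dilaton region. In units where the junction is at $z=1$, take $\ell_0=e^{-\mathcal L}$, $\ell_1=1+\Lambda$ and
$$a=\frac{\ell_0}z\quad(z\le1),\qquad a=\ell_0\,e^{1-z}\quad(z\ge1).$$
This obeys (2.1), with $A'\ge1$ and $y_1=\ell_0(\mathcal L+1-e^{-\Lambda})$. We let $\mathcal L\to\infty$, with any $b\in(0,\infty]$.

### Masses

For $z>1$ the potential in (3.2) equals $c^2$. A sine trial function supported there gives
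$$m_1^2\le c^2+\frac{\pi^2}{\Lambda^2},\qquad M_1^2\le\frac14+\frac{\pi^2}{\Lambda^2}.$$
Since $\sigma_G\ge1/2$, Eq. (3.5) gives $M_1\ge1/2$. Thus $N=\mathcal L-\ln\mathcal L+O(1)$.

Choose $c$ so that $S=0$. By (4.14), $1-2c=O(1/\mathcal L)$, and hence
$$\frac{m_1}{M_1}\le2c+O(\Lambda^{-2})=2c+o(1/N). \tag{B.1}$$

### The value of $c$

Let $\beta=1-\alpha/u\in[0,1]$. By (4.5) and (4.6),
$$\beta'=\frac K{wu^2}=\frac{(1+\xi)m_Z^2}{w}\,[1+O(\delta)] .$$
Since $1\le u\le2$ and $\beta(\ell_1)\le1$, we also have $\beta\le4\beta_0$.

The condition $A'\ge1$ implies $\beta_0\le e^{z-\ell_1}$ and $(1-x)/w\le1$. The region $z>1$ alone gives $\Sigma\ge\Lambda-1$. Hence $\langle\beta\rangle_\mu\le4/(\Lambda-1)$. Using (4.8) and $\delta=O(1/N)$,
$$\mathcal F_w\ge\langle\beta(1-\beta)\rangle_w=\int(1-x)(1-2\beta)\beta'\,dz=(1+\xi)\,\delta\,[1+o(1)] .$$
On the other hand, $S=0$ together with (4.9) and (4.10) gives
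$$\mathcal F_w\le(1+\xi)\,\delta\,[1+o(1)]\,\langle D\rangle_\mu .$$
So $\langle D\rangle_\mu\ge1-o(1)$.

Now $1+D$ is at most the value of $\rho/w$ on the IR brane. Keeping only the AdS region in the normalization of $\rho$ gives
$$1+D\le e^{(1-2c)\Lambda}\Big(1+\frac1{\mathcal L}\Big)\,\tau\big((1-2c)\mathcal L\big).$$
The first two factors tend to one. Therefore $\tau((1-2c)\mathcal L)\ge2-o(1)$, that is, $(1-2c)N\ge s_*-o(1)$. Combining this with (B.1) and (1.2),
$$\frac{m_1}{M_1}=1-\frac{s_*+o(1)}{N}.$$
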